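\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\del}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Wh}{Wh}

\title{Whitehead doubles of slice disks and equivariant knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Whitehead double of a slice disk does not change when the disk is tubed to a $2$-sphere in its complement. This disproves a conjecture of Guth, Hayden, Kang and Park, even modulo local knotting, and answers a question of Sano in the negative. In the equivariant setting, Whitehead doubling can be undone by branched covers. We prove that equivariant slice disks with equivariantly isotopic doubles are isotopic, and that a strongly invertible knot whose Whitehead double is equivariantly slice is itself slice in a $\ZZ_2$-homology ball. More generally, we determine exactly when two Whitehead doubles are equivariantly concordant in a $\ZZ_2$-homology cobordism.
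\end{abstract}

\section{Introduction}
\label{sec:intro}

\textit{Whitehead doubling} erases a great deal of topological information. The untwisted double $\Wh(K)$ of any knot is topologically slice \cite{FQ}, and the doubles of any two slice disks of $K$ are topologically isotopic rel boundary \cite{CP,GHKP}. In the smooth category, many obstructions survive doubling. This has been shown for knot Floer homology \cite{Hed,GHKP} and, for strongly invertible knots, for singular instanton homology \cite{DMT}. Sano \cite{San} showed by computer that his equivariant Rasmussen invariant survives for two pretzel knots.

Each of these results follows a particular invariant through the doubling operation. In this paper we study the operation itself, and no knot homology theory is used.

\subsection*{Motivating problem}

The results above support two conjectures. Isotopies of disks are always rel boundary.

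\begin{conjecture}[{\cite[Problem 1.38]{Kir}}]
\label{conj:kirby}
A knot $K$ is slice if and only if $\Wh(K)$ is slice.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.2]{GHKP}}]
\label{conj:ghkp}
Two slice disks of a knot are smoothly isotopic if and only if their Whitehead doubles are.
\end{conjecture}

Sano proposed studying both statements in the presence of a strong inversion $\tau$, either equivariantly or equivariantly up to isotopy. In particular he asked the following, where $\tau$ is extended linearly over $B^4$.

\begin{question}[{\cite[Question 1.2]{San}}]
\label{q:sano}
Let $D$ be a slice disk of a strongly invertible knot. Is $D$ isotopic to $\tau D$ exactly when $\Wh(D)$ is isotopic to $\tau\Wh(D)$?
\end{question}

Our first theorem shows that Conjecture~\ref{conj:ghkp} fails for every slice knot, and that the answer to Question~\ref{q:sano} is no.

\begin{maintheorem}
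\label{thm:counter}
\leavevmode
\begin{enumerate}
\item Let $D$ be any slice disk of a knot $K$. Then $K$ has infinitely many slice disks, no two related by a homeomorphism of $B^4$, whose Whitehead doubles are all smoothly isotopic to $\Wh(D)$. If the Alexander polynomial of $K$ is non-trivial, these disks can be chosen to remain inequivalent after connected sums with arbitrary $2$-knots.
\item The knot $6_1 \# 6_1^r$, with the strong inversion exchanging the summands, has a slice disk $D$ such that $\Wh(D)$ and $\tau\Wh(D)$ are smoothly isotopic, while $D$ and $\tau D$ are not topologically isotopic, even after connected sums with arbitrary $2$-knots.
\end{enumerate}
\end{maintheorem}

The reason is that $\Wh(D)$ is unchanged when $D$ is tubed, along any arc, to any sphere in its complement (Theorem~\ref{thm:tubing}). The simplest case is a local knot. This case already contradicts the conjecture as stated, and is close in spirit to the unknotting theorem of Gordon and Sumners \cite{GS}. One might respond by considering disks modulo local knotting, as in \cite{JZ,MM}. Theorem~\ref{thm:counter} shows that this does not repair the conjecture.

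\subsection*{Undoing the double}

For disks that are actually invariant under $\tau$, the situation is reversed.

\begin{maintheorem}
\label{thm:disks}
Let $D, D' \subset B^4$ be equivariant slice disks of a strongly invertible knot. If $\Wh(D)$ and $\Wh(D')$ are equivariantly isotopic, then $D$ and $D'$ are isotopic. This holds both for smooth and for topological isotopy.
\end{maintheorem}

The proof reconstructs $D$ from $\Wh(D)$ by passing to the quotient and taking two double branched covers. The construction applies to \textit{every} equivariant disk bounded by $\Wh(K)$, and so it also bears on Conjecture~\ref{conj:kirby}.

Write $\ZZ_2 = \ZZ/2$. A knot is \textit{$\ZZ_2$-slice} if it bounds a smooth disk in a $\ZZ_2$-homology ball. A strongly invertible knot is \textit{equivariantly $\ZZ_2$-slice} if the ball and the disk can be chosen so that $\tau$ extends to a smooth involution preserving the disk. The images of $K$ and of the axis form a $\theta$-curve $\theta(K)$ in $S^3/\tau$, whose edges are $k = K/\tau$ and the two half-axes $h_1, h_2$. We call $C_i(K) = k \cup h_i$, for $i = 1,2$, the \textit{constituent knots} of $K$.

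\begin{maintheorem}
\label{thm:slice}
Let $K$ be a strongly invertible knot.
\begin{enumerate}
\item If $\Wh(K)$ is equivariantly $\ZZ_2$-slice, then $K$ is $\ZZ_2$-slice.
\item $K$ is equivariantly $\ZZ_2$-slice if and only if $\Wh(K)$ is equivariantly $\ZZ_2$-slice and at least one constituent knot of $K$ is $\ZZ_2$-slice.
\item An iterated Whitehead double of $K$ is equivariantly $\ZZ_2$-slice if and only if $\Wh(K)$ is.
\end{enumerate}
\end{maintheorem}

Thus, up to $\ZZ_2$-homology, Conjecture~\ref{conj:kirby} has no counterexample in which the disk for $\Wh(K)$ is equivariant. When a constituent knot of $K$ is trivial, part (2) says that $K$ is equivariantly $\ZZ_2$-slice exactly when $\Wh(K)$ is. Part (1) also holds in the locally linear topological category, and $\ZZ_2$-slice knots are algebraically slice \cite{CLR}. So if $K$ is not algebraically slice, then $\Wh(K)$ is topologically slice but not equivariantly so.

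\subsection*{Equivariant concordance}

Parts (2) and (3) follow from a description of everything that equivariant Whitehead doubling forgets. The terms are defined in Section~\ref{sec:theta}.

\begin{maintheorem}
\label{thm:conc}
For directed strongly invertible knots $K_0$ and $K_1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Wh(K_0)$ and $\Wh(K_1)$ are equivariantly $\ZZ_2$-concordant.
\item[(b)] $\theta(K_0)$ and $\theta(K_1)$ become $\ZZ_2$-concordant after suitable local knots are tied into their half-axes.
\end{enumerate}
Consequently, $K_0$ and $K_1$ are equivariantly $\ZZ_2$-concordant if and only if their Whitehead doubles are, and $C_1(K_0)$ is $\ZZ_2$-concordant to $C_1(K_1)$.
\end{maintheorem}

All of these results hold for either sign of the clasp. Condition (b) does not involve that sign, so the positive and negative doubles are equivariantly $\ZZ_2$-slice for the same knots.

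The study of strong inversions through their quotients goes back to Sakuma \cite{Sak}, and constituent knots appear as concordance invariants in the work of Boyle and Issa \cite{BI}. Our covering arguments adapt to $\theta$-curves the covering link calculus of Cochran--Orr \cite{CO}, Cha--Livingston--Ruberman \cite{CLR} and Cha--Kim \cite{CK}. Applied to the Bing double of $K$, that calculus yields $K \# K^r$. Here the symmetry lets us isolate a single copy of $K$.

\subsection*{Future directions}

Several cases remain open. We do not settle Conjecture~\ref{conj:kirby} itself, or its analogue for isotopy-equivariant sliceness \cite[Question 1.1]{San}. The new disks in Theorem~\ref{thm:counter} are not ribbon, so Conjecture~\ref{conj:ghkp} may still hold for ribbon disks. We also do not know whether the homology ball in Theorem~\ref{thm:slice}(1) can be taken to be $B^4$ when $\Wh(K)$ is equivariantly slice in $B^4$. Finally, the condition on the constituent knot in Theorem~\ref{thm:slice}(2) is necessary for knots in general $\ZZ_2$-homology spheres (Remark~\ref{rem:sharp}), but we do not know whether it is needed in $S^3$.

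\subsection*{Organization}

Section~\ref{sec:doubles} fixes a symmetric model of the Whitehead double. Section~\ref{sec:tubing} proves the tubing theorem and Theorem~\ref{thm:counter}. Section~\ref{sec:theta} describes the quotient of a Whitehead double. In Section~\ref{sec:undo} we undo the double and prove Theorems~\ref{thm:disks} and~\ref{thm:slice}(1). Section~\ref{sec:conc} proves Theorem~\ref{thm:conc} and the rest of Theorem~\ref{thm:slice}.

\section{Whitehead doubles of knots and disks}
\label{sec:doubles}

We work in the smooth category unless otherwise stated, and round corners without comment.

\subsection{The pattern}

Let $V = (\RR/2\pi\ZZ) \times D^2$, with coordinates $(\varphi, x, y)$ and involution
\[
\tau(\varphi, x, y) = (-\varphi, x, -y).
\]
The fixed set consists of two arcs $a_0$ and $a_\pi$, the diameters $y = 0$ of the disks $\varphi = 0$ and $\varphi = \pi$. We omit the coordinate $y$ when it is zero. Fix a small $\epsilon > 0$. For an integer $n \neq 0$, consider the band
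\[
b_n = \bigl\{\, (\varphi, x, y) \ \big|\ |x| \leq \tfrac12,\ \ \varphi + iy = r e^{\pi i n (x + 1/2)} \text{ for some } r \in [-\epsilon, \epsilon] \,\bigr\}.
\]
Its core lies in $a_0$, it makes $n$ half-twists, and it joins the two longitudes $S^1 \times \{\pm\frac12\}$. Band surgery on these longitudes along $b_n$ gives a $\tau$-invariant knot $P_n \subset V$. The knots $P_{\pm1}$ are the $(2, \pm1)$-cable patterns, and $P_{\pm2}$ are the two Whitehead patterns. We fix one of the latter and write $b$ for its band.

Given a knot $K$, identify a tubular neighborhood with $V$ by the $0$-framing, and write $E_K$ for the exterior. The image of $P_n$ is denoted $P_n(K)$, and $\Wh(K) = P_{\pm2}(K)$. If $K$ is strongly invertible, we choose the identification to be equivariant, and then $\Wh(K)$ is strongly invertible. There are two choices, according to which fixed point of $K$ lies on $a_0$, as in \cite{DMT,San}. Our results apply to both.

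The two fixed points of $\Wh(K)$ are the ends of the arc $s = \{\pi\} \times [-\frac12, \frac12]$. We call $s$ the \textit{short} half-axis of $\Wh(K)$, and denote the other half-axis by $l$.

\subsection{Doubled disks}

Let $D \subset B^4$ be a slice disk of $K$, with tubular neighborhood $N = D \times D^2$, where $\del D \times D^2 = V$. Then $\Wh(D)$ is the disk
\[
b \cup \bigl(D \times \{\pm\tfrac12\}\bigr)
\]
with its interior pushed slightly into the interior of $N$. It is parallel in the $4$-ball $N$ to the disk
\[
b \cup \bigl(\del D \times \pm[\tfrac12, 1]\bigr) \cup \bigl(D \times \{\pm1\}\bigr) \subset \del N.
\]
So $\Wh(D)$ is the trivial disk bounded by $\Wh(K)$ in $N$, in agreement with the definition in \cite{GHKP}. If $K$ is strongly invertible, then $\tau\Wh(D) = \Wh(\tau D)$.

If $\tau D = D$, we choose $N = D \times D^2$ so that $\tau$ acts as a reflection on each factor. Then $\Wh(D)$ is invariant, and so is the parallel disk in $\del N$. The latter shrinks equivariantly to a small disk around a fixed point. This gives the following.

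\begin{lemma}
\label{lem:linear}
If $D$ is equivariant, then $(N, \Wh(D))$ is equivariantly diffeomorphic to a linear disk in a $4$-ball with a linear involution. In particular, the double of the trivial strongly invertible knot $U$ is trivial.
\end{lemma}

\section{Tubing with spheres}
\label{sec:tubing}

\subsection{Invariance of the double}

A \textit{cord} of an oriented surface $F \subset B^4$ is an embedded arc meeting $F$ exactly in its endpoints. To \textit{tube} $F$ along a cord is to perform orientation-compatible surgery on $F$ along a $3$-dimensional $1$-handle with that core. Up to isotopy, the result depends only on the isotopy class of the cord, whose ends may move along $F$ \cite{Boy}. In particular, suppose that two cords are opposite sides of an embedded rectangle whose other sides lie in $F$ and whose interior misses $F$. Then they give isotopic surfaces.

\begin{theorem}
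\label{thm:tubing}
Let $D$ be a slice disk, let $S$ be an oriented $2$-sphere in $B^4 \setminus D$, and let $D'$ be obtained by tubing $D \cup S$ along a cord $\gamma$ from $D$ to $S$. Then $\Wh(D')$ is smoothly isotopic to $\Wh(D)$.
\end{theorem}

\begin{proof}
Let $h$ be the $1$-handle along $\gamma$. Since $S$ has trivial normal bundle, there is a nowhere zero normal vector field along $D \cup h \cup S$ that is normal to $h$ along $h$ and points in the $x$-direction along $\del D$. It gives an embedding of $(D \cup h \cup S) \times [-1, 1]$, and we write $Y_\pm = Y \times \{\pm1\}$ for a subset $Y$. We may use this vector field to form both doubles:
\[
\Wh(D) = b \cup D_+ \cup D_-, \qquad \Wh(D') = b \cup D'_+ \cup D'_-.
\]
The copies with a minus sign carry the reversed orientation. Thus $\Wh(D')$ is obtained from the surface
\[
F = (b \cup D'_+ \cup D_-) \sqcup S_-
\]
by tubing along $\gamma_-$.

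Choose an arc $c \subset D'$ that starts at a point $e \in S$, runs once along the tube, and continues through $D$ to the point $\varphi = 0$ of $\del D$. The interior of the rectangle $c \times [-1, 1]$ misses $F$. Going around its boundary, we meet in order:
\begin{itemize}
\item the cord $\{e\} \times [-1, 1]$;
\item an arc in $F$, made of $c_+$, the core of $b$, and the part of $c_-$ in $D_-$;
\item the part of $c_-$ running along $h_-$, which is a cord parallel to $\gamma_-$;
\item the part of $c_-$ in $S_-$, which lies in $F$.
\end{itemize}
Hence we may replace $\gamma_-$ by $\{e\} \times [-1, 1]$.

Tubing $S_+$ to $S_-$ along this cord gives the boundary of the $3$-ball $S^\circ \times [-1, 1]$, where $S^\circ$ is $S$ with a small disk around $e$ removed. So $\Wh(D')$ is isotopic to the result of tubing $\Wh(D)$ to this boundary along $\gamma_+$. The union of $h_+$ and $S^\circ \times [-1, 1]$ is a $3$-ball that meets $\Wh(D)$ only in a foot of $h_+$. Pushing across this ball gives an isotopy to $\Wh(D)$.
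\end{proof}

\subsection{An invariant modulo local knots}

Let $\Lambda = \QQ[t^{\pm1}]$, and let $M(D) = H_1(B^4 \setminus D; \Lambda)$ be the Alexander module of a slice disk $D$ of $K$. It is finite-dimensional over $\QQ$, and $1 - t$ acts invertibly on it. Let $I(D) \subset M(D)$ be the image of the Alexander module of $K$. For an irreducible $g \in \Lambda$, write $I(D)_g$ for the $g$-primary part, put $\bar g(t) = g(t^{-1})$, and define
\[
\eta_g(D) = \sup\{\, n \geq 0 \mid I(D)_g \cap g^n M(D) \neq 0 \,\}.
\]
This is an integer if $I(D)_g \neq 0$, and is $-\infty$ otherwise. We use three properties.
\begin{enumerate}
\item[(i)] A local knot adds a direct summand to $M(D)$ and leaves $I(D)$ in the original summand. So it does not change $\eta_g$.
\item[(ii)] A homeomorphism of $B^4$ carrying $D$ to $D'$ gives $\eta_g(D') = \eta_g(D)$ if it preserves the oriented meridian, and $\eta_g(D') = \eta_{\bar g}(D)$ if it reverses it.
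\item[(iii)] The kernel of the map from the Alexander module of $K$ to $M(D)$ is its own annihilator under the Blanchfield pairing \cite[Theorem 4.4]{COT}. Hence if $g$ divides the Alexander polynomial of $K$, then $I(D)_g \neq 0$ or $I(D)_{\bar g} \neq 0$.
\end{enumerate}

\begin{lemma}
\label{lem:roots}
Let $g \in \ZZ[t]$ be irreducible, with $g(1) = 1$ and $I(D)_g \neq 0$. For each $n \geq 1$ there is a disk $D_n$, obtained by tubing $D$ to a sphere, such that $\eta_g(D_n) \geq n$, and $\eta_{g'}(D_n) = \eta_{g'}(D)$ for every irreducible $g'$ coprime to $g$.
\end{lemma}

\begin{proof}
Let $G = \pi_1(B^4 \setminus D)$, with meridian $\mu$. Choose $0 \neq z \in I(D)_g$. After multiplying $z$ by an integer, we may write $z = (1 - t)\xi$, where $\xi$ is represented by an element of $[G, G]$. Write $g^n = 1 - (1 - t)f$ with $f \in \ZZ[t]$.

Let $S$ be a small unknotted sphere, with meridian $\nu$. The complement of $D \cup S$ has fundamental group $G * \langle \nu \rangle$. Its Alexander module, with both meridians sent to $t$, is $M(D) \oplus \Lambda \zeta$, where $\zeta$ is the class of $\nu\mu^{-1}$. Choose $w \in G * \langle \nu \rangle$ of total linking number zero representing $\xi + f\zeta$, and let $D_n$ be obtained by tubing along a cord representing $w$.

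By van Kampen's theorem, the tube adds the relation $\nu = w\mu w^{-1}$. In the Alexander module this reads $\zeta = (1 - t)(\xi + f\zeta)$, so
\[
M(D_n) = \bigl(M(D) \oplus \Lambda \zeta\bigr) \big/ (g^n \zeta - z).
\]
The map $M(D) \to M(D_n)$ is injective, carries $I(D)$ onto $I(D_n)$, and has cokernel $\Lambda/(g^n)$. It is therefore an isomorphism on $g'$-primary parts, and $z = g^n\zeta$ is a non-zero element of $I(D_n)_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) Let $R$ be the spun trefoil. The disks $D \# nR$ have Alexander modules of distinct dimensions, and their doubles are isotopic to $\Wh(D)$ by Theorem~\ref{thm:tubing}.

If the Alexander polynomial of $K$ is non-trivial, then by (iii) it has a factor $g$ as in Lemma~\ref{lem:roots}. The doubles of the disks $D_n$ are again isotopic to $\Wh(D)$. The integers $\max\{\eta_g(D_n), \eta_{\bar g}(D_n)\}$ are unbounded. By (i) and (ii) they are invariant under local knotting and homeomorphism, so a subsequence of the $D_n$ is as required.

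(2) The boundary sum of a slice disk of $6_1$ with its image under $\tau$ is an equivariant slice disk $D_0$ of $6_1 \# 6_1^r$. The Alexander polynomial of this knot is $(2 - t)^2(2t - 1)^2$. By (iii), one of $g = 2 - t$ and $g = 2t - 1$ satisfies $I(D_0)_g \neq 0$, and $g$ is coprime to $\bar g$. Apply Lemma~\ref{lem:roots} to $D_0$ with $n > \eta_{\bar g}(D_0)$, and call the resulting disk $D$. Since $\tau$ reverses the meridian,
\[
\eta_g(\tau D) = \eta_{\bar g}(D) = \eta_{\bar g}(D_0) < n \leq \eta_g(D).
\]
So $D$ and $\tau D$ are not topologically isotopic, even after local knotting. On the other hand, $\Wh(D)$ is smoothly isotopic to the $\tau$-invariant disk $\Wh(D_0)$, and hence to $\tau\Wh(D)$.
\end{proof}

\section{Quotient $\theta$-curves}
\label{sec:theta}

\subsection{Concordance of graphs}

We use two standard facts about $\ZZ_2$-homology balls, and their analogues for $\ZZ_2$-homology cobordisms, in which disks are replaced by annuli.
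\begin{enumerate}
\item[(F1)] If an involution of a $\ZZ_2$-homology $4$-ball restricts to a rotation of the boundary $S^3$, then its fixed set is a disk and its quotient is a $\ZZ_2$-homology ball. This is Smith theory \cite[Chapter III]{Bre}.
\item[(F2)] The $2^r$-fold cyclic cover of a $\ZZ_2$-homology $4$-ball branched along a properly embedded disk is a $\ZZ_2$-homology ball \cite{CG,CK}.
\end{enumerate}

Let $\Gamma_0, \Gamma_1 \subset S^3$ be embeddings of the same labelled graph $\Gamma$. They are \textit{$\ZZ_2$-concordant}, written $\Gamma_0 \sim \Gamma_1$, if they cobound an embedded $\Gamma \times I$, with a product regular neighborhood, in a $\ZZ_2$-homology cobordism from $S^3$ to itself. A concordance restricts to subgraphs. By (F2), it also lifts to the $2^r$-fold cover branched along an unknotted cycle.

A strongly invertible knot is \textit{directed} if the axis is oriented and a half-axis $h_1$ is chosen \cite{Sak}. This labels the edges and vertices of $\theta(K)$. We write $O = h_1 \cup h_2$, which is an unknot. To double a directed knot, we identify its neighborhood with $V$ so that $h_1$ starts on $a_0$ and the axis traverses $a_0$ in the positive $x$-direction. We direct $\Wh(K)$ by its short half-axis, and denote the edges of $\theta(\Wh(K))$ by $k'$, $s$ and $l$.

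Two directed knots are \textit{equivariantly $\ZZ_2$-concordant} if they cobound an invariant annulus in a $\ZZ_2$-homology cobordism with an involution, compatibly with the directions (see \cite[Section 2]{BI}). By (F1) and (F2), this holds if and only if $\theta(K_0) \sim \theta(K_1)$. Puncturing a disk at a fixed point shows that $K$ is equivariantly $\ZZ_2$-slice if and only if $\theta(K)$ is $\ZZ_2$-concordant to the planar $\theta$-curve $\theta(U)$.

Write $\Gamma \#_e J$ for the result of tying an oriented knot $J$ into an oriented edge $e$.

\begin{lemma}
\label{lem:cancel}
If $\Gamma_0 \#_e J_0 \sim \Gamma_1 \#_e J_1$ and $J_0 \sim J_1$, then $\Gamma_0 \sim \Gamma_1$.
\end{lemma}

\begin{proof}
Summing concordances along arcs shows that the class of $\Gamma \#_e J$ depends only on the classes of $\Gamma$ and $J$. Tie the concordance inverse of $J_0$ into both sides.
\end{proof}

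Let $H$ be a genus two handlebody with a $\theta$-graph $\Theta$ as spine, and let $f_0, f_1 \colon H \to S^3$ be orientation-preserving embeddings. For disjoint cycles in $H$, the difference of their linking numbers under $f_0$ and $f_1$ depends only on their homology classes. It defines a symmetric bilinear form $\lambda(f_0, f_1)$ on $H_1(H)$.

\begin{lemma}
\label{lem:satellite}
If $f_0(\Theta) \sim f_1(\Theta)$ and $\lambda(f_0, f_1) = 0$, then $f_0(\Gamma) \sim f_1(\Gamma)$ for every graph $\Gamma \subset H$.
\end{lemma}

\begin{proof}
Parametrize a regular neighborhood of the concordance as $H \times I$, agreeing with $f_0$ at one end. At the other end this gives an embedding $f_1'$ with the same spine as $f_1$. The pure mapping class group of a sphere with three marked points is trivial. So, up to isotopy, $f_1'$ differs from $f_1$ by $n_1, n_2, n_3$ full twists along the three edges.

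Linking numbers are invariant under $\ZZ_2$-concordance, so $\lambda(f_0, f_1') = 0$, and hence $\lambda(f_1, f_1') = 0$. Evaluating this form on the three cycles of $\Theta$ gives $n_i + n_j = 0$ for all $i \neq j$. Thus every $n_i$ vanishes, and $\Gamma \times I$ is the required concordance.
\end{proof}

\subsection{The quotient of a double}

Write points of $S^3 \subset \mathbb{C}^2$ as $(e^{i\alpha}\cos u,\ e^{i\omega}\sin u)$ with $0 \leq u \leq \pi/2$. For an integer $m$, let $G_m$ be the handcuff graph formed by
\[
A = \{u = 0\}, \qquad
a = \{u = \tfrac{\pi}{4},\ \omega = m\alpha\}, \qquad
\gamma = \{u \leq \tfrac{\pi}{4},\ \alpha = \omega = 0\}.
\]
Let $*$ be the vertex $a \cap \gamma$. The circles $A$ and $a$ cobound the annulus $\{u \leq \frac{\pi}{4},\ \omega = m\alpha\}$. This annulus is unknotted, has $m$ full twists, and contains $\gamma$ as a spanning arc. These properties determine $G_m$ up to isotopy.

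Let $v$ be the vertex of $\theta(K)$ on $a_0$. Remove small balls around $* \in G_m$ and $v \in \theta(K)$, and glue the complements so that $\gamma$ is joined to $k$, and the ends of $a$ are joined to $h_1$ and $h_2$. We call this operation \textit{inserting $\theta(K)$ at $*$}, and denote the resulting handcuff graph by $G_m(K)$. Its two circles are $A$ and $O$.

To \textit{thicken} $G_m$ or $G_m(K)$, replace the connecting arc by a thin band with any amount of twisting, and delete the end of the band that does not lie on $A$. The result is a $\theta$-curve. Its edges are the end $s$ of the band on $A$, the remainder $k'$ of $A$, and a third edge $l$.

\begin{lemma}
\label{lem:model}
Let $n \neq 0$. For a sign $m = \pm n$ independent of $K$, the following hold.
\begin{enumerate}
\item The $\theta$-curve $\theta(P_n(K))$ is isotopic to a thickening of $G_m(K)$. In particular, $k' \cup s$ is unknotted.
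\item The ball $V/\tau$, together with the part of $\theta(P_n(K))$ that it contains, is diffeomorphic to the complement of a small ball around $*$ in any thickening of $G_m$. The meridian of $V$ corresponds to the curve on the boundary sphere that separates the two ends of $a$ from the two sides of the band.
\end{enumerate}
\end{lemma}

\begin{proof}
The region $0 \leq \varphi \leq \pi$ is a fundamental domain for $\tau$ on $V$. The arc $P_n/\tau$ consists of the segments $[\epsilon, \pi] \times \{\pm\frac12\}$ and a helix winding $n$ times around $a_0$. Let $\beta = [2\epsilon, \pi] \times [-\frac12, \frac12]$. Let $A$ be the circle obtained by closing up the helix along the two segments and the side $\varphi = 2\epsilon$ of $\beta$.

Slide $s$ along $\beta$ to this side. This isotopy is supported in $V/\tau$, and turns $\theta(P_n(K))$ into a thickening of the handcuff graph formed by $O$, $A$ and the core of $\beta$. That graph agrees with $\theta(K)$ outside the image $Q$ of $\{|\varphi| \leq 3\epsilon\}$, which is a ball around $v$.

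It remains to identify the graph inside $Q$. The image of $\{y = 0\}$ in $Q$ is a half-disk with diameter $a_0$. Glue to $Q$ a ball containing a standard half-disk, so as to obtain a disk in $S^3$ bounded by an unknot $a \supset a_0$. Extend the core of $\beta$ across the new half-disk to an arc $\gamma$ ending on $a$.

If the helix is replaced by the straight segment $\varphi = \epsilon$, then $A$ lies in this disk and cobounds with $a$ an annulus in which $\gamma$ is a spanning arc. Restoring the helix twists the strip $[0, \epsilon] \times [-\frac12, \frac12]$ of this annulus $n$ times about its edge $a_0$. Hence $A \cup \gamma \cup a$ is $G_{\pm n}$, which proves (1).

The ball $V/\tau$ is the union of $Q$ and a collar, through which the two sides of $\beta$ run out to the boundary along $a_\pi$. The meridian $\{\pi/2\} \times \del D^2$ separates $\del a_0$ from $\del a_\pi$. The twisting of the band can be changed by a diffeomorphism supported near its end on the boundary sphere, and this preserves the separating curve. This proves (2).
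\end{proof}

From now on we write the proofs for the case in which $\Wh$ corresponds to $m = 2$. The case $m = -2$ is the mirror image. Note that the $d$-fold cover of $S^3$ branched along $A$ is given by $(u, \alpha, \omega) \mapsto (u, \alpha, d\omega)$.

\section{Undoing the double}
\label{sec:undo}

\subsection{Two double covers}

Let $X$ be a $\ZZ_2$-homology ball with an involution extending $\tau$, and let $\cD \subset X$ be an invariant disk bounded by $\Wh(K)$. The involution acts on $\cD$ as a reflection, and the fixed arc of $\cD$ cuts the fixed disk of $X$ in two. So $X/\tau$ contains three half-disks $\Phi_{k'}, \Phi_s, \Phi_l$ with a common diameter, which meet the boundary in the edges $k', s, l$. Any two of them form a properly embedded disk. We perform two steps.
\begin{enumerate}
\item[1.] Pass to the double cover of $X/\tau$ branched along $\Phi_{k'} \cup \Phi_s$. The half-disk $\Phi_l$ has two lifts. Keep one of them.
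\item[2.] Pass to the double cover of the result branched along $\Phi_s \cup \Phi_l$. The half-disk $\Phi_{k'}$ has two lifts. Keep one of them.
\end{enumerate}
The lifts are chosen once and for all on the boundary. By (F1) and (F2), we obtain a $\ZZ_2$-homology ball $X^*$ containing a properly embedded disk $\cD^* = \Phi_{k'} \cup \Phi_s$. The boundary of $(X^*, \cD^*)$ depends only on $K$ and $\tau$.

\begin{proposition}
\label{prop:boundary}
There is a decomposition $\del X^* = V^* \cup E_K$ and a diffeomorphism $\psi \colon V^* \to V$ that is the identity on the boundary torus and carries $\del\cD^*$ to $K$. In particular, $(\del X^*, \del\cD^*) \cong (S^3, K)$.
\end{proposition}

\begin{proof}
Write $S^3/\tau = (V/\tau) \cup B$, where $B = E_K/\tau$ is a $3$-ball. The first branch curve $A = k' \cup s$ lies in $V/\tau$. So the first cover is the union of the cover of $V/\tau$ with two copies $B'$ and $B''$ of $B$.

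By Lemma~\ref{lem:model}(2), we may regard $V/\tau$ as the complement of a ball around $*$ in a thickening of $G_2$. In the double cover branched along $A$, the circle $a$ lifts to the two circles $\omega = \alpha$ and $\omega = \alpha + \pi$ on the torus $u = \pi/4$. The first of these, together with $A$ and a lift of $\gamma$, is exactly $G_1$. The second passes through the other lift of $*$. Hence one lift of $l$, which we keep, passes through $B'$ and misses $B''$.

Consider the union of $B''$ with the cover of $V/\tau$. Together with the edges we keep, it is the complement of a ball around $*$ in a thickening of $G_1$. By Lemma~\ref{lem:model}(2) again, it is diffeomorphic to $V/\tau$ with the pattern $P_{\pm1}$, and the diffeomorphism respects the curve corresponding to the meridian.

In the second cover, $B'$ therefore lifts to $E_K$, and its complement lifts to a solid torus $V^* \cong V$ whose meridian is glued to the meridian of $K$. The knot $\del\cD^*$ is the union of $s$ with one of the two arcs into which $\del s$ cuts $P_{\pm1}$. Along either arc, $\varphi$ is monotone and runs once around the circle. So $\del\cD^*$ is isotopic to the core of $V^*$. The identity of the boundary torus preserves meridians, so it extends to the required $\psi$.
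\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}(1)]
By Proposition~\ref{prop:boundary}, $\cD^*$ is a disk bounded by $K$ in the $\ZZ_2$-homology ball $X^*$.
\end{proof}

This proof uses only (F1), (F2) and a computation on the boundary. It therefore applies equally to topological $(X, \cD, \tau)$ that are locally modelled on a linear involution and a linear invariant plane.

\subsection{Recovering the disk}

Fix $\psi$, and use it to identify $\del X^*$ with $S^3$.

\begin{proposition}
\label{prop:recover}
Let $D \subset B^4$ be an equivariant slice disk of $K$, and take $(X, \cD) = (B^4, \Wh(D))$. Then $(X^*, \cD^*)$ is diffeomorphic to $(B^4, D)$ rel boundary.
\end{proposition}

\begin{proof}
Write $B^4 = N \cup E$, where $E$ is the exterior of $D$ and $N \cap E = D \times S^1$. The quotient $B^4/\tau$ is a $4$-ball, and $N/\tau$ is a regular neighborhood of the half-disk $D/\tau$, which collapses to an arc in the boundary. Hence $E/\tau$ is a $4$-ball. It meets $N/\tau$ in the $3$-ball $(D \times S^1)/\tau$.

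By Lemma~\ref{lem:linear}, the half-disks $\Phi_{k'}$, $\Phi_s$ and $\Phi_l \cap (N/\tau)$ are standard in $N/\tau$. In particular, the first branch disk is a trivial disk in $N/\tau$. So the first cover is $N_1 \cup E' \cup E''$, where $N_1$ is a $4$-ball and $E', E''$ are copies of $E/\tau$. As in the proof of Proposition~\ref{prop:boundary}, the lift of $\Phi_l$ that we keep passes through only one copy, say $E'$. The other copy is a $4$-ball attached along a $3$-ball away from the half-disks. Thus $N_1 \cup E''$ is again a $4$-ball in which the half-disks are standard.

In the second cover, $E'$ lifts to $E$, and $N_1 \cup E''$ lifts to a $4$-ball $N^*$ containing $\cD^*$ as a boundary-parallel disk. We have
\[
X^* = N^* \cup E, \qquad \del N^* = V^* \cup (D \times S^1).
\]
By Cerf's theorem \cite{Cer}, the diffeomorphism $\psi \cup \mathrm{id} \colon \del N^* \to \del N$ extends to a diffeomorphism $N^* \to N$. It carries $\cD^*$ to a boundary-parallel disk in $N$ bounded by $K$. Such a disk is unique up to isotopy rel boundary, so we may assume that it is $D$. Now extend by the identity of $E$.
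\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
An equivariant ambient isotopy gives an equivariant homeomorphism $f$ of $B^4$ that is the identity on $S^3$ and carries $\Wh(D)$ to $\Wh(D')$. It descends to the quotient and respects the three half-disks. It then lifts through both covers, by lifts that are the identity on the boundary. By Proposition~\ref{prop:recover}, we obtain a homeomorphism of $B^4$ that is the identity on $S^3$ and carries $D$ to $D'$. The Alexander trick gives a topological isotopy.

If $f$ is a diffeomorphism, uniqueness of equivariant tubular neighborhoods lets us assume that it is an isometry in the normal directions along the fixed disk and along $\Wh(D)$. All of the induced maps are then diffeomorphisms. Two slice disks related by a diffeomorphism of $B^4$ that is the identity on $S^3$ are smoothly isotopic \cite[Lemma 2.2]{JZ}.
\end{proof}

\begin{corollary}
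If $K$ is equivariantly slice in $B^4$, then $\Wh(K)$ bounds infinitely many equivariant disks that are smoothly isotopic, but no two of which are equivariantly isotopic, even topologically.
\end{corollary}

\begin{proof}
Sum an equivariant disk of $K$ symmetrically with $n$ copies of the spun trefoil and their images under $\tau$. The resulting disks have distinct Alexander modules. Apply Theorems~\ref{thm:tubing} and~\ref{thm:disks} to their doubles.
\end{proof}

For symmetric $2$-spheres, a related difference between isotopy and equivariant isotopy was found by Gabbard \cite{Gab}.

\section{Equivariant concordance of Whitehead doubles}
\label{sec:conc}

The construction of Section~\ref{sec:undo} recovers $K$ but loses its symmetry. To recover the symmetry as well, we use a cover of higher degree.

\begin{proposition}
\label{prop:wheel}
The $8$-fold cover of $S^3$ branched along the circle $A \subset G_2(K)$ is $S^3$. The preimage of $G_2(K)$ contains a subgraph, specified independently of $K$, that is isotopic to $\theta(K)$ with a local knot tied into each half-axis.
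\end{proposition}

\begin{proof}
The circle $A$ is unknotted, which gives the first statement. Consider first the model $G_2$. Its preimage contains the circle
\[
\tilde a = \{u = \tfrac{\pi}{4},\ \alpha = 4\omega\}
\]
and the four lifts
\[
\gamma_j = \{u \leq \tfrac{\pi}{4},\ \alpha = 0,\ \omega = \tfrac{j\pi}{2}\}, \qquad j \in \ZZ/4,
\]
of $\gamma$. The arc $\gamma_j$ joins the point $o = (1, 0) \in \mathbb{C}^2$ to a lift $*_j \in \tilde a$ of $*$. Together these form a wheel with hub $o$ and four spokes.

This wheel is planar. Indeed, increase the value of $u$ along $\tilde a$ from $\pi/4$ to $\pi/2$, extending the spokes as it moves. The circle stays embedded because it is parametrized by $\omega$, and it meets the spokes only at their ends. At the end of the isotopy, the wheel lies in the disk $\{\alpha = 0\}$.

Let $T$ be the union of $\gamma_{-1}$, $\gamma_0$, $\gamma_1$ and the arc of $\tilde a$ from $*_{-1}$ through $*_0$ to $*_1$. It is a planar $\theta$-curve with vertices $*_0$ and $o$. One edge is $\gamma_0$, and the other two pass through $*_{-1}$ and $*_1$.

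The preimage of $G_2(K)$ is obtained from that of $G_2$ by inserting $\theta(K)$ at each of the eight lifts of $*$. The effect on $T$ is as follows.
\begin{itemize}
\item At $*_0$, all three incident edges belong to $T$. Since $T$ is planar, the insertion turns it into $\theta(K)$, with $\gamma_0$ becoming the edge $k$.
\item At each of $*_{\pm1}$, two incident edges belong to $T$. The insertion ties a constituent knot of $K$ into a half-axis.
\item At the other five lifts, no incident edge belongs to $T$. The insertion replaces one ball by another, and has no effect.
\end{itemize}
So $T$ becomes the required subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
\textbf{(a) $\Rightarrow$ (b).} We have $\theta(\Wh(K_0)) \sim \theta(\Wh(K_1))$, and we first pass to the handcuff graphs. In the notation of Lemma~\ref{lem:model}, a regular neighborhood of $O \cup \beta \cup A$ is a genus two handlebody having both $\theta(\Wh(K_i))$ and $G_2(K_i)$ as spines. It consists of a fixed part in $V/\tau$ and two tubes around the arcs of $O$ in $E_{K_i}/\tau$.

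These two arcs pair up the four points $\del a_0 \cup \del a_\pi$ in the same way for every knot. Indeed, the longitudinal filling of $E_{K_i}$ has infinite first homology, so its branch set has two components. This forces each arc to join two points of a common invariant longitude.

We therefore have two embeddings $f_0, f_1$ of one handlebody $H$, which agree in $V/\tau$. The group $H_1(H)$ is generated by $A$ and $O$. Since $A$ bounds a surface in the ball $V/\tau$, its linking numbers are the same under $f_0$ and $f_1$. By twisting one of the tubes, which changes neither spine, we can arrange that $\lambda(f_0, f_1)(O, O) = 0$. Then $\lambda(f_0, f_1) = 0$, and Lemma~\ref{lem:satellite} gives
\[
G_2(K_0) \sim G_2(K_1).
\]
Lift this concordance to the $8$-fold cover branched along $A \times I$, and restrict it to the subgraph of Proposition~\ref{prop:wheel}. That subgraph is determined by the labelled graph and the choice of $*_0$, and all such choices are related by deck transformations. So it has the stated form at both ends, which gives (b).

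\textbf{(b) $\Rightarrow$ (a).} Suppose that
\begin{equation}
\label{eq:local}
\theta(K_0) \#_{h_1} J_0 \#_{h_2} J_0' \ \sim\ \theta(K_1) \#_{h_1} J_1 \#_{h_2} J_1',
\end{equation}
where both half-axes are oriented along $O$. Put $L_i = J_i \# J_i'$. Restricting to the cycle $O$ gives $L_0 \sim L_1$.

The double cover branched along $O \times I$ is a $\ZZ_2$-homology cobordism with an involution. It contains an invariant annulus from $K_0$ to $K_1$, where each $K_i$ lies in an $S^3$ summand of the corresponding end. An invariant tubular neighborhood of this annulus has the form $V \times I$, and it matches the $0$-framings because linking numbers are preserved.

Insert the Whitehead pattern times $I$ in this neighborhood, and return to the quotient. The local knots lie outside $V/\tau$, so they now both lie on the long edge $l$. Thus
\[
\theta(\Wh(K_0)) \#_l L_0 \ \sim\ \theta(\Wh(K_1)) \#_l L_1,
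\]
and Lemma~\ref{lem:cancel} gives (a).

\textbf{The last statement.} If $\theta(K_0) \sim \theta(K_1)$, then (b) holds with trivial local knots, and the constituent knots are $\ZZ_2$-concordant. Conversely, assume (a), so that \eqref{eq:local} holds, and assume $C_1(K_0) \sim C_1(K_1)$. Restricting \eqref{eq:local} to $k \cup h_1$ gives $C_1(K_0) \# J_0 \sim C_1(K_1) \# J_1$, so $J_0 \sim J_1$. Since $L_0 \sim L_1$, we also have $J_0' \sim J_1'$. Two applications of Lemma~\ref{lem:cancel} give $\theta(K_0) \sim \theta(K_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}(2) and (3)]
Take $K_0 = K$ and $K_1 = U$ in Theorem~\ref{thm:conc}, and recall from Lemma~\ref{lem:linear} that $\Wh(U)$ is trivial. The last step of the proof above applies equally to $C_2$ in place of $C_1$. This gives (2).

With $K_1 = U$, condition (b) depends neither on the sign of the clasp nor on the fixed point at which it is placed. So the equivariant $\ZZ_2$-sliceness of $\Wh(K)$ does not depend on these choices. By Lemma~\ref{lem:model}(1), every Whitehead double $K'$ has an unknotted constituent. By (2), $K'$ is equivariantly $\ZZ_2$-slice if and only if $\Wh(K')$ is. Part (3) follows by induction.
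\end{proof}

\begin{remark}
\label{rem:sharp}
The local knots in Theorem~\ref{thm:conc} cannot be removed by any argument that applies in all $\ZZ_2$-homology spheres. Let $J$ be a knot with non-zero signature. In the planar $\theta$-curve, tie $J$ into $h_1$ and its concordance inverse into $h_2$. The double cover branched along $O$ contains a strongly invertible knot. This knot is not equivariantly $\ZZ_2$-slice, since it has $J$ as a constituent. Its Whitehead double is equivariantly $\ZZ_2$-slice, because the two local knots then lie on the same edge $l$ and cancel.
\end{remark}

\begin{thebibliography}{GHKP23}

\bibitem[BI22]{BI} K. Boyle and A. Issa, \textit{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. 15 (2022).

\bibitem[Boy88]{Boy} J. Boyle, \textit{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem[Bre72]{Bre} G. E. Bredon, \textit{Introduction to compact transformation groups}, Academic Press, 1972.

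\bibitem[CG78]{CG} A. J. Casson and C. McA. Gordon, \textit{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

\bibitem[Cer68]{Cer} J. Cerf, \textit{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4 = 0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[CK08]{CK} J. C. Cha and T. Kim, \textit{Covering link calculus and iterated Bing doubles}, Geom. Topol. 12 (2008).

\bibitem[CLR08]{CLR} J. C. Cha, C. Livingston and D. Ruberman, \textit{Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem[CO93]{CO} T. D. Cochran and K. E. Orr, \textit{Not all links are concordant to boundary links}, Ann. of Math. 138 (1993).

\bibitem[COT03]{COT} T. D. Cochran, K. E. Orr and P. Teichner, \textit{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003).

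\bibitem[CP21]{CP} A. Conway and M. Powell, \textit{Characterisation of homotopy ribbon discs}, Adv. Math. 391 (2021).

\bibitem[DMT26]{DMT} I. Dai, A. Mallick and M. Taniguchi, \textit{Exotic disks and singular instanton Floer homology}, arXiv:2606.05819.

\bibitem[FQ90]{FQ} M. H. Freedman and F. Quinn, \textit{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gab24]{Gab} M. Gabbard, \textit{Equivariant double-slice genus, stabilization, and equivariant stabilization}, arXiv:2404.17062.

\bibitem[GS75]{GS} C. McA. Gordon and D. W. Sumners, \textit{Knotted ball pairs whose product with an interval is unknotted}, Math. Ann. 217 (1975).

\bibitem[GHKP23]{GHKP} G. Guth, K. Hayden, S. Kang and J. Park, \textit{Doubled disks and satellite surfaces}, arXiv:2310.19713.

\bibitem[Hed07]{Hed} M. Hedden, \textit{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).

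\bibitem[JZ18]{JZ} A. Juh\'asz and I. Zemke, \textit{Distinguishing slice disks using knot Floer homology}, arXiv:1804.09589.

\bibitem[Kir97]{Kir} R. Kirby (ed.), \textit{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem[MM25]{MM} J. Meier and A. N. Miller, \textit{Slice disks modulo local knotting}, arXiv:2503.09870.

\bibitem[Sak86]{Sak} M. Sakuma, \textit{On strongly invertible knots}, in Algebraic and topological theories, Kinokuniya, 1986.

\bibitem[San26]{San} T. Sano, \textit{Involutive Khovanov homology and equivariant knots II}, arXiv:2608.07114.

\end{thebibliography}

\end{document}
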